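\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathscr L}
\newcommand{\scrit}{\sigma_{\mathrm{crit}}}
\newcommand{\wcrit}{\omega_{\mathrm{crit}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\title[Green Functions at High Frequencies]{Green Functions at High Frequencies and the Non-Analytic Growth Bound of an Operator Semigroup}
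\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Non-analytic growth bound, Critical spectrum, Abstract parabolic operators, Green functions, Beurling spectrum}

\begin{abstract}
We prove that the non-analytic growth bound of a $C_0$-semigroup on an arbitrary Banach space equals its critical growth bound. This solves a problem posed by Batty in 2003. The equality comes from a more general theorem: the critical spectrum misses the unit circle if and only if the parabolic operator $-d/dt+A$ has an integrable Green function at high frequencies. We also show that the critical spectrum is rotation invariant at almost every time, and construct a semigroup with bounded resolvent for which the set of exceptional times is large.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares two ways of measuring the high-frequency growth of a $C_0$-semigroup $T:\RR_+\to B(X)$ with generator $A$ on a complex Banach space $X$.

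The \emph{non-analytic growth bound} $\zeta(T)$, see \cite{BBS} and \cite[Section 5.7]{ABHN}, is the infimum of those $a\in\RR$ for which
\begin{equation}\label{zeta}
\|T(t)-H(t)\|\le Ce^{at},\quad t>0,
\end{equation}
with some constant $C$ and some $B(X)$-valued function $H$ that is holomorphic and exponentially bounded in a sector around $(0,\infty)$. The \emph{critical growth bound} $\wcrit(T)$, see \cite{Bl,NP}, is the exponential growth bound of
\begin{equation}\label{dt}
d(t)=\limsup_{h\to0+}\|T(t+h)-T(t)\|.
\end{equation}
Equivalently, $e^{t\wcrit(T)}$ is the radius of the \emph{critical spectrum} $\scrit(T(t))$ of Nagel and Poland (Definition \ref{defcrit}). This set accounts for the failure of the spectral mapping theorem: by \cite{NP},
\begin{equation}\label{NP}
\sigma(T(t))\setminus\{0\}=e^{t\sigma(A)}\cup\big(\scrit(T(t))\setminus\{0\}\big),\quad t>0.
\end{equation}

Let $s_0^\infty(A)$ be the infimum of those $a$ for which $R(z,A)=(zI-A)^{-1}$ exists and is bounded on a set of the form $\{\Ree z\ge a,\ |\Imm z|\ge N\}$. It is known that
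\[
s_0^\infty(A)\le\wcrit(T)\le\zeta(T).
\]
In Hilbert spaces the three numbers agree, whereas in Banach spaces the first inequality may be strict. At a workshop in Bari in 2003, C.~Batty asked whether the second inequality is always an equality. The question is Problem 13 in the 2024 collection \cite{MRV}, which records a positive answer for semigroups on Hilbert spaces, semigroups with an $L^p$-resolvent, and eventually differentiable semigroups. The closest general result is due to Batty and Srivastava \cite{BS}.

\begin{thm}
Let $1\le p<\infty$. Then $\zeta(T)<0$ if and only if $s_0^\infty(A)<0$ and $s\mapsto(1-\psi(s))R(is,A)$ is a Fourier multiplier on $L^p(\RR,X)$ for some $\psi\in C_c^\infty(\RR)$ equal to $1$ on a sufficiently large interval.
\end{thm}

Our main result answers Batty's question with no assumptions on $X$ or $T$.

\begin{thm}\label{main}
Every $C_0$-semigroup on a Banach space satisfies
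\[
\zeta(T)=\wcrit(T).
\]
More precisely, for each $a>\wcrit(T)$ there are $C,N>0$ and a polygonal path $\gamma\subset\rho(A)$ from $a-iN$ to $a+iN$ such that
\begin{equation}\label{contour}
\Big\|T(t)-\frac1{2\pi i}\int_\gamma e^{tz}R(z,A)\,dz\Big\|\le Ce^{at},\quad t>0.
\end{equation}
\end{thm}

In particular, $\zeta(T)=-\infty$ for every eventually norm continuous semigroup.

We derive Theorem \ref{main} from a statement about the parabolic operator $\LL=-d/dt+A$. It is classical that $\LL$ is invertible in $L^p(\RR,X)$ exactly when $\sigma(T(1))$ misses the unit circle $\TT$; see \cite{CL}. We show that the critical spectrum plays the same role for functions whose Beurling spectrum lies in
\[
\Delta_N=\{s\in\RR:\ |s|\ge N\}.
\]
The critical spectrum is allowed to lie on both sides of $\TT$. The function spaces in the statement are described in Section \ref{prelim}.

\begin{thm}\label{dich}
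The following conditions are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\scrit(T(1))\cap\TT=\emptyset$.
\item There are $N>0$ and a bounded function $G\in L^1_s(\RR,B(X))$ such that $i\Delta_N\subset\rho(A)$ and $\widehat G(s)=R(is,A)$ for $s\in\Delta_N$.
\item There is $N>0$ such that $\LL$ is invertible in $\F(\Delta_N)$ for every homogeneous space $\F$.
\item $\LL$ is invertible in $\F(\Delta_N)$ for some $N>0$ and for one of the spaces $\F=C_b(\RR,X)$ or $\F=L^p(\RR,X)$, $1\le p<\infty$.
\end{enumerate}
\end{thm}

We call $G$ a \emph{Green function at high frequencies} for $A$. Its construction starts from an idea of Baskakov and Krishtal \cite{BK}. They localize the resolvent in frequency with a triangle function and show that each piece is the Fourier transform of an integrable kernel, whatever the geometry of $X$. This inverts $\LL$ on functions with compact or absolutely summable spectrum. We use the triangle function to localize at infinity instead. This cannot be done directly, because $T$ is only strongly measurable and its high-frequency part need not be small in norm. The main step is to show that condition (i) yields a parametrix for $\LL$ whose error is a \emph{Bochner integrable} kernel. The high-frequency part of such a kernel is small and is removed by a Neumann series, as in the proof of Wiener's lemma; cf.\ \cite{BP}.

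The same analysis determines the critical spectrum at almost every time.

\begin{thm}\label{circles}
Let $\Gamma$ be the set of all $a\in\RR$ such that $A-aI$ has no Green function at high frequencies. There is an $F_\sigma$ set $\mathcal N$ of Lebesgue measure zero such that
\[
\scrit(T(t))\setminus\{0\}=\bigcup_{a\in\Gamma}e^{at}\TT,\quad t\in(0,\infty)\setminus\mathcal N.
\]
\end{thm}

Together with \eqref{NP}, this implies Herbst's circles conjecture: if $e^{t_0z}\in\sigma(T(t_0))\setminus e^{t_0\sigma(A)}$, then $e^{tz}\TT\subset\sigma(T(t))$ for almost all $t$. That statement is not new. It was proved for Hilbert spaces in \cite{He}, under a resolvent growth assumption in \cite{Wr}, and in general in the recent preprint \cite{SC}, which also uses approximate eigenvectors and periodic representations. What Theorem \ref{circles} adds to the statement of the conjecture is that it covers critical values lying in $e^{t\sigma(A)}$, places the circles in the critical spectrum, and identifies their radii. Further background can be found in \cite{ABHN,CST,EN}.

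Section \ref{prelim} fixes the notation and collects some tools. In Section \ref{basic} we describe the critical spectrum in algebraic terms. Theorems \ref{main} and \ref{dich} are proved in Section \ref{green}, and Theorem \ref{circles} in Section \ref{rot}. Section \ref{examples} contains an application to perturbed semigroups and an example that marks the limits of our results.

\section{Preliminaries}\label{prelim}

Throughout, $X\ne\{0\}$. We fix a number $\omega>0$ larger than the growth bound $\omega_0(T)$ and put
\[
R=R(\omega,A),\qquad \kappa=\sup_{0\le t\le1}\|T(t)\|.
\]
Integrals of operator functions are understood in the strong sense, and $\hat f(s)=\int_\RR e^{-ist}f(t)\,dt$. For $r>0$, the Fej\'er kernel $\phi_r$ is defined by
\[
\hat\phi_r(s)=\max\{0,\,1-|s|/r\};
\]
it is non-negative and has integral one.

Following \cite{BK}, we write $L^1_s=L^1_s(\RR,B(X))$ for the space of functions $F:\RR\to B(X)$ such that $F(\cdot)x$ is measurable for each $x\in X$ and $\|F(\cdot)\|$ has an integrable majorant. The norm $\|F\|_1$ is the infimum of the integrals of such majorants. This space is closed under convolution, and $\widehat{F_1*F_2}=\widehat F_1\widehat F_2$. It contains the Bochner space $L^1(\RR,B(X))$. We shall rely on the fact that
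\begin{equation}\label{fejer}
\lim_{r\to\infty}\|K-\phi_r*K\|_1=0,\quad K\in L^1(\RR,B(X)),
\end{equation}
which does not extend to all of $L^1_s$.

\subsection{Homogeneous spaces and the operator $\LL$}

Let $\mathcal S^1$ be the Stepanov space of locally integrable functions $x:\RR\to X$ with finite norm $\sup_t\int_t^{t+1}\|x(u)\|\,du$.

\begin{defn}
A Banach space $\F$ continuously embedded in $\mathcal S^1$ is \emph{homogeneous} if convolution with each $F\in L^1_s$ is a bounded operator on $\F$.
\end{defn}

We have kept only those axioms of \cite[Definition 2.1]{BK} that are needed below. Examples include $L^p$, $C_b$, $C_0$, and the spaces of periodic and of almost periodic functions.

The \emph{Beurling spectrum} of $x\in\F$ is the support of its distributional Fourier transform. By $\F(\Delta_N)$ we denote the set of $x\in\F$ with spectrum in $\Delta_N$. Thus $x\in\F(\Delta_N)$ means that $v*x=0$ for every Schwartz function $v$ with $\supp\hat v\subset(-N,N)$. This is a closed subspace, invariant under convolution with elements of $L^1_s$.

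A continuous function $x$ is a \emph{mild solution} of $x'=Ax+y$ if
\begin{equation}\label{mild}
x(t)=T(t-r)x(r)+\int_r^tT(t-u)y(u)\,du,\quad r\le t;
\end{equation}
we then write $\LL x=-y$. The operator $\LL$ is \emph{invertible} in $\F(\Delta_N)$ if for each $y$ in this space there is exactly one mild solution in it.

Let $G_\omega(t)=e^{-\omega t}T(t)$ for $t\ge0$ and $G_\omega(t)=0$ for $t<0$, so that $\widehat G_\omega(s)=R(\omega+is,A)$. Our equation can be written as $x'=(A-\omega I)x+(y+\omega x)$, and $A-\omega I$ generates an exponentially stable semigroup. Hence, for $x,y\in\mathcal S^1$, relation \eqref{mild} is equivalent to
\begin{equation}\label{conv}
x=G_\omega*(y+\omega x);
\end{equation}
see \cite[Theorem 3.3]{BK}. In particular, $\LL$ is closed and commutes with convolution by scalar integrable functions.

\subsection{The algebra of the semigroup and the critical spectrum}

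Let $\A$ be the bicommutant of $\{T(t):t\ge0\}$ in $B(X)$. It is a commutative unital Banach algebra, closed in the strong operator topology, and it contains the inverse of each of its elements that is invertible in $B(X)$. It contains all resolvents of $A$. Its elements preserve $D(A)$ and commute with $A$.

Since $T(t)=\omega T(t)R-\frac d{dt}T(t)R$, integration by parts shows that the operators
\[
M_h=\frac1h\int_0^hT(t)\,dt,\quad h>0,\qquad Q(s)=\int_0^1e^{-ist}T(t)\,dt,\quad s\in\RR,
\]
belong to the ideal $\A R$. We also have
\begin{equation}\label{Q}
(isI-A)Q(s)=I-e^{-is}T(1).
\end{equation}

Let $\ell^\infty_T(X)$ consist of the bounded sequences $(x_n)$ in $X$ such that
\[
\lim_{h\to0+}\sup_n\|T(h)x_n-x_n\|=0.
\]
This closed subspace of $\ell^\infty(X)$ contains $c_0(X)$ and is invariant under the coordinatewise action of $\A$. So each $B\in\A$ induces an operator $\widetilde B$ on $\widetilde X=\ell^\infty(X)/\ell^\infty_T(X)$. The map $B\mapsto\widetilde B$ is a contractive unital homomorphism. Since $\|(T(h)-I)R\|=O(h)$, we have $\widetilde R=0$.

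\begin{defn}[\cite{NP}]\label{defcrit}
The \emph{critical spectrum} and the \emph{critical growth bound} are
\[
\scrit(T(t))=\sigma(\widetilde T(t)),\qquad
\wcrit(T)=\inf\Big\{a:\ \sup_{t>0}e^{-at}\|\widetilde T(t)\|<\infty\Big\}.
\]
\end{defn}

We work with this definition of $\wcrit(T)$. Since $\widetilde M_h=0$, we have $\|\widetilde T(t)\|\le\|T(t)(I-M_h)\|$ for all $h>0$, and so $\|\widetilde T(t)\|\le d(t)$. If \eqref{zeta} holds, then $d(t)\le2Ce^{at}$, because $H$ is norm continuous. Therefore
\begin{equation}\label{easy}
\wcrit(T)\le\zeta(T),
\end{equation}
and the growth bound of the function \eqref{dt} lies between these two numbers.

\begin{rem}\label{rescale}
We shall often replace $T$ by $t\mapsto e^{-\lambda t}T(ct)$, where $c>0$ and $\lambda\in\CC$. This changes neither $\A$ nor $\widetilde X$. It multiplies $R$ by an invertible element of $\A$, since $R(z,A)=R\,(I+(z-\omega)R)^{-1}$ for $z\in\rho(A)$.
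\end{rem}

\subsection{Representations of the discrete line}

This subsection is needed only for Theorem \ref{circles}. By a \emph{character of $\RR$} we mean a homomorphism $\chi:\RR\to\TT$, not necessarily continuous. The first lemma is a variant of a classical argument of Steinhaus. Related ideas were applied to $C_0$-groups in \cite{LPS}.

\begin{lem}\label{char}
Let $E\subset\RR$ have positive Lebesgue measure, and let $\mu\in\TT$ and $\delta>0$. There is $N>0$ such that every character $\chi$ of $\RR$ satisfying $|\chi(t)-\mu|\ge\delta$ on $E$ has the form $\chi(t)=e^{ist}$ with $|s|\le N$.
\end{lem}

\begin{proof}
We may assume that $E$ has finite measure. Let $\xi_1,\dots,\xi_m$ be a $\delta/3$-net in $\TT$. Translation is continuous in $L^1(\RR)$, so there is $\eta>0$ such that $\bigcap_{j=1}^m(E-h_j)\neq\emptyset$ whenever all $|h_j|\le\eta$.

Suppose that $\chi([-\eta,\eta])$ is dense in $\TT$. Choose $h_j\in[-\eta,\eta]$ with $|\chi(h_j)-\xi_j|<\delta/3$, and then $t$ with $t+h_j\in E$ for all $j$. One of the points $\chi(t+h_j)=\chi(t)\chi(h_j)$ is within $2\delta/3$ of $\mu$, contrary to the assumption.

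Thus $\chi([-\eta,\eta])$ is not dense, and
\[
Z=\bigcap_{\varepsilon>0}\overline{\chi([-\varepsilon,\varepsilon])}
\]
is a proper closed subgroup of $\TT$, hence finite. It is also divisible: if $t_j\to0$ and $\chi(t_j)\to\xi$, then any cluster point of $(\chi(t_j/n))_j$ is an $n$-th root of $\xi$ in $Z$. So $Z=\{1\}$ and $\chi$ is continuous. Then $\chi(t)=e^{ist}$, and non-density gives $|s|<\pi/\eta$.
\end{proof}

Let $U:\RR\to B(Y)$ be a bounded representation on a Banach space $Y\ne\{0\}$, with no continuity assumed. Let $\mathcal B$ be the closed algebra generated by the operators $U(t)$. The \emph{Beurling spectrum} $\Lambda(U)$ is the non-empty set of characters of $\RR$ of the form $t\mapsto\psi(U(t))$, where $\psi$ is a character of the algebra $\mathcal B$.

\begin{lem}\label{beur}
If $\chi\in\Lambda(U)$, then $\chi(t)$ is an approximate eigenvalue of $U(t)$ for each $t$. If $\Lambda(U)=\{\chi\}$, then $U(t)=\chi(t)I$ for all $t$.
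\end{lem}

\begin{proof}
The spectrum of $U(t)$ in $\mathcal B$ is $\{\chi(t):\chi\in\Lambda(U)\}\subset\TT$. It has empty interior in $\CC$, so it equals $\sigma(U(t))$ and consists of boundary points, which are approximate eigenvalues. The second claim follows from Gelfand's theorem: an operator $V$ with $\sigma(V)=\{1\}$ and $\sup_{n\in\ZZ}\|V^n\|<\infty$ is the identity.
\end{proof}

\section{Algebraic properties of the critical spectrum}\label{basic}

The aim of this section is to show that a non-zero $\mu$ lies outside $\scrit(T(t))$ exactly when $T(t)-\mu I$ is invertible modulo the ideal $\A R$. We write
\[
z_k=2\pi ik,\qquad Q_k=Q(2\pi k),\qquad D=T(1)-I.
\]
By \eqref{Q}, $(A-z_kI)Q_k=D$ for $k\in\ZZ$. The first lemma divides out finitely many zeros of the function $e^z-1$.

\begin{lem}\label{divisor}
Assume that $J=\{k\in\ZZ: z_k\in\sigma(A)\}$ is finite. Then there is $S\in D+\A R$ such that $D$ and all $Q_k$, $k\in\ZZ$, belong to $\A S$.
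\end{lem}

\begin{proof}
Let
\[
r(z)=\prod_{k\in J}\frac{z-z_k}{z-\omega},\qquad r_k(z)=\frac{r(z)}{z-z_k},\quad k\in J.
\]
These functions are polynomials in $(\omega-z)^{-1}$, so they define operators $r(A),r_k(A)\in\A$. The partial fraction expansion of $1/r$ has the form $1+\sum_{k\in J}c_k(z-z_k)^{-1}$ with all $c_k\ne0$. Hence $r+\sum_{k\in J}c_kr_k=1$. Put
\[
S=D+\sum_{k\in J}c_kQ_k\in D+\A R.
\]
For $k\in J$ we have $r(A)Q_k=r_k(A)(A-z_kI)Q_k=r_k(A)D$. Therefore $r(A)S=D$, and $D\in\A S$.

If $k\notin J$, then $Q_k=(A-z_kI)^{-1}D\in\A S$. Let $k\in J$. We have
\[
e^{-z_kt}T(t)Q_k-Q_k=\Big(\int_0^te^{-z_ku}T(u)\,du\Big)D.
\]
Multiplying by $e^{(z_k-z_j)t}$ and integrating over $[0,1]$, we get $Q_jQ_k-\delta_{jk}Q_k\in\A D$ for all $j$. Consequently $SQ_k-c_kQ_k\in\A D\subset\A S$, and so $Q_k\in\A S$.
\end{proof}

\begin{thm}\label{alg}
For $t>0$ and $\mu\ne0$ the following conditions are equivalent.
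\begin{enumerate}[\upshape(a)]
\item $\mu\notin\scrit(T(t))$.
\item There is $\delta>0$ such that
\begin{gather}
\|(T(t)-\mu I)x\|+\|Rx\|\ge\delta\|x\|,\quad x\in X,\label{low}\\
|e^{tz}-\mu|\ge\delta\ \text{ for each eigenvalue $z$ of $A^*$ with }|z|\ge1/\delta.\label{dual}
\end{gather}
\item Inequality \eqref{low} holds for some $\delta>0$, and only finitely many solutions of $e^{tz}=\mu$ are eigenvalues of $A^*$.
\item $T(t)-\mu I+BR$ is invertible for some $B\in\A$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). It suffices to obtain each of the two inequalities for some $\delta$. Suppose that $\|x_n\|=1$, $(T(t)-\mu I)x_n\to0$ and $Rx_n\to0$. Since $\widetilde T(t)-\mu I$ is injective, $(x_n)\in\ell^\infty_T(X)$. Thus $\sup_n\|x_n-M_hx_n\|\le1/2$ for some $h$. But $M_h\in\A R$, so $M_hx_n\to0$, a contradiction. This proves \eqref{low}.

Suppose next that $A^*x_n^*=\lambda_nx_n^*$, $\|x_n^*\|=1$, $|\lambda_n|\to\infty$ and $e^{t\lambda_n}\to\mu$. Then
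\[
(T(t)-\mu I)^*x_n^*=(e^{t\lambda_n}-\mu)x_n^*\to0,\qquad R^*x_n^*=(\omega-\lambda_n)^{-1}x_n^*\to0.
\]
Choose a bounded sequence $(y_n)$ with $\langle y_n,x_n^*\rangle=1$. Since $\widetilde T(t)-\mu I$ is surjective, $y_n=(T(t)-\mu I)u_n+v_n$ with $(u_n)$ bounded and $(v_n)\in\ell^\infty_T(X)$. Hence $\langle v_n,x_n^*\rangle\to1$. On the other hand, $\sup_n\|v_n-M_hv_n\|\le1/2$ for some $h$, and $\langle M_hv_n,x_n^*\rangle\to0$. This contradiction proves \eqref{dual}.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(d). By Remark \ref{rescale} we may assume that $t=1$ and $\mu=1$. For $x\in D(A)$,
\[
Dx=Q_k(A-z_kI)x,\qquad(\omega-z_k)Rx=x+R(A-z_kI)x.
\]
Inserting these identities into \eqref{low}, we see that $A-z_kI$ is bounded below as soon as $|\omega-z_k|>1/\delta$. For large $|k|$ its range is also dense, because $z_k$ is not an eigenvalue of $A^*$. So Lemma \ref{divisor} applies. We claim that the operator $S$ it provides is invertible.

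Suppose that $\|x_n\|=1$ and $Sx_n\to0$. Then $Dx_n\to0$ and $Q_kx_n\to0$ for every $k$. Trigonometric polynomials are dense in $L^1(0,1)$, and hence
\[
(I-e^{-\omega}T(1))Rx_n=\int_0^1e^{-\omega u}T(u)x_n\,du\to0.
\]
The operator $I-e^{-\omega}T(1)$ is invertible, so $Rx_n\to0$. This contradicts \eqref{low}, and therefore $S$ is bounded below.

If $x^*$ vanishes on the range of $S$, it vanishes on the range of each $Q_k$. Then, for every $x$, all Fourier coefficients of the continuous function $u\mapsto\langle T(u)x,x^*\rangle$ on $[0,1]$ are zero. Thus $x^*=0$, and $S$ is invertible.

(d)$\Rightarrow$(a). The inverse belongs to $\A$, and $\widetilde R=0$.
\end{proof}

Call a character $\varphi$ of the algebra $\A$ \emph{singular} if $\varphi(R)=0$. This way of splitting the maximal ideal space goes back to Hille and Phillips \cite[Chapter XVI]{HP}.

\begin{cor}\label{sing}
Let $t>0$ and $\mu\ne0$. Then $\mu\in\scrit(T(t))$ if and only if $\mu=\varphi(T(t))$ for some singular character $\varphi$. Moreover, the closed set
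\[
\Gamma(T)=\{a\in\RR:\ \scrit(T(t))\cap e^{at}\TT\ne\emptyset\}
\]
does not depend on $t>0$.
\end{cor}

\begin{proof}
If such a character exists, condition (d) fails. If none exists, then $T(t)-\mu I$ and $R$ lie in no common maximal ideal. So $B_1(T(t)-\mu I)+B_2R=I$ with $B_1,B_2\in\A$, and $\widetilde B_1$ is the inverse of $\widetilde T(t)-\mu I$.

For any character $\varphi$, the function $t\mapsto|\varphi(T(t))|$ is multiplicative and locally bounded. Hence it either vanishes on $(0,\infty)$ or equals $e^{at}$ for some $a\in\RR$. This gives the second claim.
\end{proof}

\section{Invertibility of the operator $\LL$ at high frequencies}\label{green}

We now prove Theorems \ref{dich} and \ref{main}. The Green function is constructed in three lemmas. Let $W$ be the commutative Banach algebra of functions
\[
\alpha(s)=\sum_{n\in\ZZ}\alpha_ne^{-ins},\quad \alpha_n\in\A,\qquad\|\alpha\|_W=\sum_{n\in\ZZ}\|\alpha_n\|<\infty.
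\]

\begin{lem}\label{bezout}
Assume that $\scrit(T(1))\cap\TT=\emptyset$. Then there are $\alpha,\beta\in W$ such that
\begin{equation}\label{bez}
(I-e^{-is}T(1))\alpha(s)+R\beta(s)=I,\quad s\in\RR.
\end{equation}
\end{lem}

\begin{proof}
Otherwise some character $\Phi$ of $W$ annihilates both $I-e^{-is}T(1)$ and the constant function $R$. The restriction $\varphi$ of $\Phi$ to the constant functions is then a singular character of $\A$. The function $e^{is}I$ and its inverse have norm one, so $\theta=\Phi(e^{is}I)\in\TT$. We obtain $\varphi(T(1))=\theta$, which contradicts Corollary \ref{sing}.
\end{proof}

\begin{rem}
If $d(1)<1$, then \eqref{bez} can be solved explicitly. Choose $h$ so that $C=T(1)(I-M_h)$ has norm less than one, and write $M_h=B_hR$ with $B_h\in\A$. Then one may take
\[
\alpha(s)=\sum_{n\ge0}C^ne^{-ins},\qquad\beta(s)=e^{-is}T(1)B_h\alpha(s).
\]
\end{rem}

\begin{lem}\label{param}
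Assume that \eqref{bez} holds with $\alpha,\beta\in W$. Then there are a bounded function $P\in L^1_s$ and a Bochner integrable function $K\in L^1(\RR,\A)$ such that, for all $s\in\RR$, the operator $\widehat P(s)$ belongs to $\A$, maps $X$ into $D(A)$, and satisfies
\[
(isI-A)\widehat P(s)=I+\widehat K(s).
\]
\end{lem}

\begin{proof}
Let $T_0(t)=T(t)$ for $0\le t<1$ and $T_0(t)=0$ otherwise. Let $g(t)=-e^{\omega t}$ for $t<0$ and $g(t)=0$ otherwise. Then $\widehat T_0(s)=Q(s)$ and $\hat g(s)=(is-\omega)^{-1}$. Define
\[
K(t)=\sum_{n\in\ZZ}g(t-n)\beta_n,\qquad P(t)=\sum_{n\in\ZZ}T_0(t-n)\alpha_n+RK(t).
\]
The first series converges absolutely in $L^1(\RR,\A)$. The function $P$ is bounded and belongs to $L^1_s$. The Fourier transforms are
\[
\widehat K(s)=\frac{\beta(s)}{is-\omega},\qquad\widehat P(s)=Q(s)\alpha(s)+R\widehat K(s).
\]
Using \eqref{Q} and the identity $(isI-A)R=(is-\omega)R+I$, we get
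\[
(isI-A)\widehat P(s)=(I-e^{-is}T(1))\alpha(s)+R\beta(s)+\widehat K(s)=I+\widehat K(s).\qedhere
\]
\end{proof}

\begin{lem}\label{greenlem}
Under the assumption of Lemma \ref{param}, the operator $A$ has a Green function at high frequencies.
\end{lem}

\begin{proof}
By \eqref{fejer} there is $N>0$ such that $K_N=K-\phi_N*K$ satisfies $\|K_N\|_1\le1/2$. Note that $\widehat K_N=\widehat K$ on $\Delta_N$. The series of convolution powers
\[
Z=\sum_{j\ge1}(-1)^jK_N^{*j}
\]
converges in $L^1(\RR,\A)$, with $\|Z\|_1\le1$ and $(I+\widehat K_N)(I+\widehat Z)=I$. Put $G=P+P*Z$. Then $G\in L^1_s$ and $\sup_t\|G(t)\|\le2\sup_t\|P(t)\|$. For $s\in\Delta_N$,
\[
(isI-A)\widehat G(s)=(I+\widehat K_N(s))(I+\widehat Z(s))=I.
\]
Since $\widehat G(s)\in\A$ commutes with $A$, it is a two-sided inverse of $isI-A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
The three lemmas give (i)$\Rightarrow$(ii), and (iii)$\Rightarrow$(iv) is trivial.

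(ii)$\Rightarrow$(iii). Choose a Schwartz function $v$ with $\hat v=1$ on $[-N,N]$ and $\supp\hat v\subset(-2N,2N)$. By the resolvent identity,
\[
(1-\hat v)(\widehat G-\widehat G_\omega)=\omega(1-\hat v)\widehat G_\omega\widehat G=\omega(1-\hat v)\widehat G\,\widehat G_\omega
\]
on the whole line. Let $\mathbf G$ and $\mathbf G_\omega$ be the operators of convolution with $G$ and $G_\omega$ in $\F(\Delta_{2N})$. Convolution with $v$ vanishes on this space, so the uniqueness theorem for the Fourier transform gives
\[
\mathbf G-\mathbf G_\omega=\omega\mathbf G_\omega\mathbf G=\omega\mathbf G\mathbf G_\omega.
\]
Hence $I+\omega\mathbf G$ is the inverse of $I-\omega\mathbf G_\omega$. For $y\in\F(\Delta_{2N})$, equation \eqref{conv} therefore has exactly one solution in $\F(\Delta_{2N})$, namely
\[
x=(I+\omega\mathbf G)\mathbf G_\omega y=G*y.
\]

(iv)$\Rightarrow$(i). We set $p=\infty$ when $\F=C_b$. By the closed graph theorem, $\LL^{-1}$ is bounded on $\F(\Delta_N)$; let $C$ be its norm. Fix $\mu\in\TT$. We verify condition (c) of Theorem \ref{alg} with $t=1$.

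Suppose that $A^*x^*=isx^*$, where $|s|\ge N+1$ and $\langle x_0,x^*\rangle=1$ for some $x_0\in X$. Let $f=1$ if $p=\infty$ and $f=\phi_1$ otherwise. The function $y(t)=f(t)e^{ist}x_0$ belongs to $\F(\Delta_N)$. If $x\in\F$ is the corresponding mild solution, then by \eqref{mild} the function $e^{-ist}\langle x(t),x^*\rangle$ is a primitive of $f$. But no primitive of $f$ belongs to $L^p(\RR)$. So only finitely many solutions of $e^z=\mu$ are eigenvalues of $A^*$.

To prove \eqref{low} we test $\LL$ on slowly modulated orbits, as is customary for evolution semigroups \cite{CL}. Suppose that $\|x_n\|=1$, $(T(1)-\mu I)x_n\to0$ and $Rx_n\to0$. Fix a non-zero $\psi\in C_c^\infty(0,1)$ and an integer $m\ge1$, and put $g(t)=\psi(t/m)$. Since $T(j)x_n-\mu^jx_n\to0$ for $j=0,\dots,m$, for large $n$ we have
\begin{equation}\label{two}
(2\kappa)^{-1}\le\|T(t)x_n\|\le2\kappa,\quad0\le t\le m.
\end{equation}
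The functions $u_n=g\,T(\cdot)x_n$ and $y_n=g'\,T(\cdot)x_n$, extended by zero, satisfy $\LL u_n=-y_n$. Let $v$ be a Schwartz function with $\hat v=1$ on $[-N,N]$. Then $u_n-v*u_n$ and $y_n-v*y_n$ lie in $\F(\Delta_N)$, and so
\begin{equation}\label{test}
\|u_n-v*u_n\|_p\le C\|y_n-v*y_n\|_p.
\end{equation}
From $u_n=(\omega g+g')T(\cdot)Rx_n-(g\,T(\cdot)Rx_n)'$ we obtain
\[
v*u_n=v*\big((\omega g+g')T(\cdot)Rx_n\big)-v'*\big(g\,T(\cdot)Rx_n\big)\to0\quad\text{in }\F.
\]
In the same way $v*y_n\to0$. Now \eqref{two} and \eqref{test} give $\|g\|_p\le4\kappa^2C\|g'\|_p$, that is,
\[
m\|\psi\|_p\le4\kappa^2C\|\psi'\|_p.
\]
This is false for large $m$. Hence \eqref{low} holds, and $\mu\notin\scrit(T(1))$.
\end{proof}

It remains to pass from the Green function to the semigroup. Contour integrals of the resolvent serve as holomorphic approximations in \cite{BBS,BS} as well. Since our Green function is bounded, the required estimate can be obtained directly.

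\begin{proof}[Proof of Theorem \ref{main}]
The integral in \eqref{contour} is an entire function of $t$ of exponential type. In view of \eqref{easy}, it therefore suffices to prove \eqref{contour}. After replacing $T(t)$ by $e^{-at}T(t)$ we may assume that $a=0>\wcrit(T)$.

For each $c\in[0,\omega]$, the critical spectrum of $e^{-c}T(1)$ lies in the open unit disc. By Theorem \ref{dich}, $R(c+is,A)$ exists and is bounded for large $|s|$. By the Neumann series, the same holds uniformly for all real parts in a neighborhood of $c$. Since $[0,\omega]$ is compact, there is $N>0$ such that the resolvent exists and is bounded on
\[
\Omega=\{z:\ 0\le\Ree z\le\omega,\ |\Imm z|\ge N\}.
\]
Increasing $N$, we also have $R(is,A)=\widehat G(s)$ on $\Delta_N$ with a bounded $G\in L^1_s$. Let $\gamma$ be the polygonal path with successive vertices $-iN$, $\omega-iN$, $\omega+iN$, $iN$, and let
\[
H(t)=\frac1{2\pi i}\int_\gamma e^{tz}R(z,A)\,dz.
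\]

Fix $t>0$ and $x\in D(A)$. The inversion formula \cite[Corollary III.5.15]{EN} states that
\[
T(t)x=\lim_{r\to\infty}\frac1{2\pi i}\int_{\omega-ir}^{\omega+ir}e^{tz}R(z,A)x\,dz.
\]
In $\Omega$ we have $R(z,A)x=z^{-1}(x+R(z,A)Ax)=O(1/|z|)$. By Cauchy's theorem, the two unbounded parts of the contour can be moved to the imaginary axis. Writing
\[
w(r)=\frac1{2\pi}\int_{-r}^re^{ist}\widehat G(s)x\,ds,
\]
we conclude that $\lim_{r\to\infty}w(r)$ exists and that
\[
T(t)x-H(t)x=\lim_{r\to\infty}w(r)-w(N).
\]
The limit of $w$ is also the limit of its Ces\`aro means
\[
\frac1r\int_0^rw(u)\,du=\frac1{2\pi}\int_\RR\hat\phi_r(s)e^{ist}\widehat G(s)x\,ds=(\phi_r*G)(t)x.
\]
These have norm at most $\sup_u\|G(u)\|\,\|x\|$. Since $D(A)$ is dense, it follows that
\[
\|T(t)-H(t)\|\le\sup_{u\in\RR}\|G(u)\|+\frac N\pi\|G\|_1,\quad t>0.\qedhere
\]
\end{proof}

\section{Rotation invariance of the critical spectrum}\label{rot}

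By Theorem \ref{dich}, the set $\Gamma$ in Theorem \ref{circles} coincides with the set $\Gamma(T)$ of Corollary \ref{sing}.

\begin{proof}[Proof of Theorem \ref{circles}]
The inclusion $\subset$ holds for all $t>0$ by Corollary \ref{sing}. The critical spectrum is closed, and $\Gamma\times\TT$ has a countable dense subset. So it suffices to show, for fixed $a\in\Gamma$ and $\mu\in\TT$, that the times $t$ with $e^{at}\mu\notin\scrit(T(t))$ lie in a countable union of closed null sets. We may assume that $a=0$.

Let $E_\delta$ be the set of all $t\ge0$ for which \eqref{low} and \eqref{dual} hold. It is closed, because $T$ is strongly continuous. By Theorem \ref{alg}, the sets $E_{1/n}$, $n\ge1$, cover the times in question. Suppose that some $E=E_\delta$ has positive measure, and let $N$ be given by Lemma \ref{char}. By \eqref{dual}, every eigenvalue $is\in i\RR$ of $A^*$ satisfies $|s|\le\max\{N,1/\delta\}$.

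Since $0\in\Gamma$, there is $\theta\in\TT\cap\scrit(T(1))$. Condition (c) of Theorem \ref{alg} fails for $T(1)$ and $\theta$, and we have just seen that its second part holds. Hence the closed subspace
\[
Y=\{y\in\ell^\infty(X)/c_0(X):\ T(1)y=\theta y,\ Ry=0\}
\]
is non-zero; here operators act coordinatewise. Let $U(t)$ be the action of $T(t)$ on $Y$. As $U(1)=\theta I$, the family $U$ extends to a representation of $\RR$ bounded by $\kappa$. By \eqref{low},
\begin{equation}\label{lowU}
\|(U(t)-\mu I)y\|\ge\delta\|y\|,\quad t\in E,\ y\in Y.
\end{equation}

Take an integer $m>N/\pi$. Since $U(1/m)^m=\theta I$, the operator $U(1/m)$ has an eigenvalue $\nu$. Let $U_0$ be the restriction of $U$ to the corresponding eigenspace $Y_0$, and let $\chi\in\Lambda(U_0)$. Lemma \ref{beur} and \eqref{lowU} give $|\chi(t)-\mu|\ge\delta$ on $E$. Thus $\chi(t)=e^{ist}$ with $|s|\le N$. Moreover $e^{is/m}=\nu$, and this determines $s$ because $|s/m|<\pi$. So $\Lambda(U_0)$ is a single point, and $U_0(t)=e^{ist}I$ by Lemma \ref{beur}.

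Let $(x_n)$ represent a non-zero element of $Y_0$. Then $T(t)x_n-e^{ist}x_n\to0$ for every $t\ge0$. By dominated convergence,
\[
Rx_n-\frac{x_n}{\omega-is}=\int_0^\infty e^{-\omega t}\big(T(t)x_n-e^{ist}x_n\big)\,dt\to0.
\]
Since $Rx_n\to0$, we get $x_n\to0$, a contradiction.
\end{proof}

Koch and Tataru \cite{KT} proved that the essential spectrum is rotation invariant, outside a countable set of times, for semigroups arising from a class of hyperbolic boundary value problems; see the discussion in \cite[Section 2]{CST}. We obtain an abstract counterpart with a null set of exceptional times. Here $\sigma_{\mathrm{ess}}(B)$ is the set of $\mu$ for which $B-\mu I$ is not Fredholm.

\begin{cor}
If $A$ has compact resolvent, then
\[
\sigma_{\mathrm{ess}}(T(t))\setminus\{0\}=\bigcup_{a\in\Gamma}e^{at}\TT,\quad t\in(0,\infty)\setminus\mathcal N.
\]
\end{cor}

\begin{proof}
We check that the essential and critical spectra agree away from zero. Since $R$ is compact, condition (d) of Theorem \ref{alg} implies that $T(t)-\mu I$ is Fredholm. Conversely, let this operator be Fredholm. Every bounded sequence with $(T(t)-\mu I)x_n\to0$ then has a convergent subsequence, so \eqref{low} follows from the injectivity of $R$. Eigenvectors of $A^*$ for distinct solutions of $e^{tz}=\mu$ are linearly independent elements of the finite-dimensional space $\ker(T(t)-\mu I)^*$. Thus (c) holds.
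\end{proof}

\section{Examples}\label{examples}

Theorem \ref{main} reduces holomorphic approximation to norm continuity, which is usually much easier to verify.

\begin{exmp}
Let $B\in B(X)$, and let $T_B(t)=\sum_{j\ge0}T_j(t)$ be the Dyson--Phillips expansion of the semigroup generated by $A+B$. Assume that for some $n\ge1$ the remainder $\sum_{j\ge n}T_j(t)$ is norm continuous for large $t$. Hypotheses of this kind are common in transport theory. For $w>\omega_0(T)$ we have $\|T_j(t)\|\le C_jt^je^{wt}$, so the function \eqref{dt} for $T_B$ is $O(t^{n-1}e^{wt})$ as $t\to\infty$. Hence $\wcrit(T_B)\le\omega_0(T)$, and Theorem \ref{main} gives
\[
\zeta(T_B)\le\omega_0(T).
\]
Thus, for every $a>\omega_0(T)$, the values of the resolvent of $A+B$ on a compact path determine $T_B(t)$ up to an error $O(e^{at})$ in operator norm. No spectral gap is required.
\end{exmp}

The second example shows that condition (ii) of Theorem \ref{dich} cannot be weakened to boundedness of the resolvent, which is already known from \cite{GVW}. It also shows that exceptional times in Theorem \ref{circles} can be abundant when the resolvent is bounded. The norms are modelled on the intersection norm in \cite{GVW}.

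\begin{exmp}
Let $E\subset(0,\infty)$ be a non-empty compact set that generates a subgroup of $\RR$ of measure zero. We construct a contraction semigroup such that
\begin{equation}\label{ex}
\sup_{\Ree z\ge0}\|R(z,A)\|\le2,\qquad\sigma(T(t))\cap\TT=\{1\},\quad t\in E.
\end{equation}
By \eqref{NP} we then have $0\in\Gamma$. So $\TT\subset\scrit(T(t))$ for almost all $t$, but for no $t\in E$.

Let $V(t)f=f(\cdot+t)$. On $C_0(\RR)\cap L^1(\RR)$ consider the equivalent translation invariant norms
\[
p_n(f)=\max\Big\{\|f\|_\infty,\ 2^n\|f\|_1,\ 2^n\sup_{t\in E}\|V(t)f-f\|_\infty\Big\},\quad n\ge0.
\]
Let $X$ be the space of sequences $(f_n)_{n\ge0}$ with $p_n(f_n)\to0$, normed by $\sup_np_n(f_n)$. The translations act coordinatewise on $X$ as an isometric $C_0$-group $V$ with generator $A_0$. The shift $B(f_n)=(f_{n+1})$ is a contraction that commutes with $V$. We put
\[
T(t)=e^{t(B-I)}V(t),\qquad A=A_0+B-I.
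\]

Let $\Ree z\ge0$ and $g=\int_0^\infty e^{-(z+1)t}V(t)f\,dt$. Then $\|g\|_\infty\le\|f\|_1$, and the other two seminorms in $p_n$ do not increase in passing from $f$ to $g$. So $p_n(g)\le p_{n+1}(f)/2$, which means that $\|BR(z+1,A_0)\|\le1/2$. The factorization
\[
zI-A=\big(I-BR(z+1,A_0)\big)\big((z+1)I-A_0\big)
\]
now gives the resolvent bound in \eqref{ex}. Similarly, $p_n(V(t)f-f)\le2^{1-m}p_{n+m}(f)$ for $t\in E$, so that
\begin{equation}\label{Bm}
\|B^m(V(t)-I)\|\le2^{1-m},\quad t\in E,\ m\ge1.
\end{equation}

Next we show that $\|B^m\|=1$ for all $m$. Let $q=2^m$, $L=E\cup(-E)\cup\{0\}$, $L_0=\{0\}$ and $L_{j+1}=L_j+L$. For $\varepsilon>0$ define
\[
f(u)=\max_{0\le j\le q}\max\big\{0,\ 1-j/q-\varepsilon^{-1}\dist(u,L_j)\big\}.
\]
Then $0\le f\le1=f(0)$. For $t\in L$ we have $\dist(u+t,L_{j+1})\le\dist(u,L_j)$, and hence $f(u+t)\ge f(u)-1/q$. Since $L$ is symmetric, $\|V(t)f-f\|_\infty\le1/q$. The function $f$ vanishes outside the $\varepsilon$-neighborhood of the compact null set $L_q$, so $\|f\|_1\le1/q$ for small $\varepsilon$. Thus $p_m(f)=p_0(f)=1$, and $\|B^m\|=1$.

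The operator $B$ is similar to $\xi B$ for each $\xi\in\TT$, by means of the map $(f_n)\mapsto(\xi^nf_n)$. Since its spectral radius is one, $1\in\sigma(B)$. Let $\varphi$ run over the characters of the bicommutant of $B$ and $V$, and let $t>0$. Then $\sigma(T(t))$ consists of the numbers
\[
e^{t(\varphi(B)-1)}\varphi(V(t)),\quad\text{where }|\varphi(B)|\le1,\ |\varphi(V(t))|=1.
\]
Such a number lies on $\TT$ exactly when $\varphi(B)=1$. Characters with this property exist, and by \eqref{Bm} they satisfy $\varphi(V(t))=1$ for $t\in E$. This proves \eqref{ex}.
\end{exmp}

\begin{rem}
Rudin \cite{Ru} constructed a compact subset of $\RR$ that is independent over $\ZZ$ and carries a probability measure $\nu$ with $\hat\nu(s)\to0$ as $|s|\to\infty$. After a reflection and a smooth cut-off we may place it in $(0,\infty)$. It generates a proper $\sigma$-compact subgroup of $\RR$, which is null by the Steinhaus theorem, so it can serve as $E$.

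For this choice there is no sequence with $|s_n|\to\infty$ such that, for every $t$, all cluster points of $(e^{is_nt})$ lie in $\sigma(T(t))$. Indeed, such a sequence would satisfy $e^{is_nt}\to1$ on $E$, whence $\hat\nu(s_n)\to1$. So the circles in this example do not come from the equidistribution of one sequence of frequencies, as they do in Herbst's Hilbert space theorem.
\end{rem}

\end{document}
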